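\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{{\rm div}\,}
\begin{document}

\centerline{\Large TOPOLOGICALLY STABLE NEMATIC STRINGS}
\vspace*{3mm}
\centerline{\Large AS OPTICAL FIBERS WITHOUT CUTOFF}
\vspace*{15mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\vspace*{8mm}

We determine when a string defect in a nematic liquid crystal confines light by total internal reflection, using the full Maxwell equations and the Landau--de Gennes theory with one elastic constant. Guiding strings exist if and only if the birefringence is negative and the temperature is below an explicit threshold. Under these conditions the topologically stable twist string of strength $1/2$ carries infinitely many lossless modes at every wavelength. For the symmetric strings of any strength between wedge and twist, we find the exact angle at which guiding begins and the asymptotic number of modes. At long wavelengths the width of a mode on a twist string is exponential in the wavelength, whereas for an ordinary thin fiber it is exponential in the square of the wavelength.

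\newpage

Strings occur in superfluids, in liquid crystals and in models of the early Universe \cite{mermin,gennes}. Srivastava proposed that the core of such a defect can serve as an optical fiber \cite{sri}. His ray argument for nematics favored the string of strength one, which is topologically unstable. It was expected to hold half of the light if the rays stay in a plane, while the stable string of strength $1/2$ was expected to leak. Srivastava and Stone \cite{stone}, following work on fibers with liquid crystal cores \cite{lin}, then found TE modes of the strength one string numerically, up to a wavelength of about 2670~\AA\ for their parameters. Light travelling along defect lines has since been simulated in detail \cite{cancula}, and beams have been steered by nematic vortices in experiments \cite{meng}. We know of no proof that a topologically stable nematic string has a guided mode, and of no criterion for the materials in which this happens. In this letter we give both.

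We begin by fixing what is meant by a fiber. Let $\eps(x,y)$ be a real, symmetric, bounded and uniformly positive permittivity tensor, continuous and independent of $z$, in a nonmagnetic medium. Let $k$ be the vacuum wave number, let the fields vary as $\exp(i\beta z)$ with $\beta>0$, and put $\nabla_\beta=(\partial_x,\partial_y,i\beta)$. Maxwell's equations are
\begin{equation}
\nabla_\beta\times(\eps^{-1}\nabla_\beta\times\bH)=k^2\bH ,\qquad \nabla_\beta\cdot\bH=0 . \label{max}
\end{equation}
Far from the string the medium is uniaxial, with ordinary and extraordinary permittivities $\eps_o$ and $\eps_e$. Let $\eps_+$ be the larger of the two. A {\it guided mode} is a nonzero solution of (\ref{max}) with finite energy per unit length and
\begin{equation}
\kappa^2\equiv\beta^2-k^2\eps_+>0 . \label{guide}
\end{equation}
This is the condition of total internal reflection for both polarizations. When $\eps_o>\eps_e$, ordinary waves can radiate as soon as (\ref{guide}) fails. When $\eps_e>\eps_o$, extraordinary waves can do so wherever the director is normal to the string, and this happens on every large circle around a string of half integral strength. The TE modes of \cite{stone} do not satisfy (\ref{guide}). They lie inside the extraordinary continuum and are decoupled from it by axial symmetry. We make no claim about embedded modes of that kind.

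We next describe the core. The order parameter is a symmetric traceless tensor $Q$, with free energy density
$\frac L2|\nabla Q|^2-\frac a2|Q|^2-\frac b3{\rm tr}\,Q^3+\frac c4|Q|^4$, where $|Q|^2={\rm tr}\,Q^2$ and $L,b,c>0$. In equilibrium
\begin{equation}
L\,\Delta Q=-aQ-b\left(Q^2-\tfrac13|Q|^2I\right)+c|Q|^2Q . \label{ldg}
\end{equation}
The coefficient $a$ is a positive multiple of $T_*-T$, and the nematic phase is stable for $a>-b^2/(27c)$. Its ground states are $s(\bn\bn-I/3)$, where $\bn$ is the director and $s$ is the larger root of $2cs^2-bs=3a$. By a {\it string} we mean any smooth $z$-independent solution of (\ref{ldg}) whose distance from the set of ground states tends to zero as $r\to\infty$. Here $r,\theta$ are polar coordinates in the $x$-$y$ plane. We use the usual linear relation
\begin{equation}
\eps=\bar\eps I-\gamma Q,\qquad \eps_o=\bar\eps+\gamma s/3,\qquad \eps_e=\bar\eps-2\gamma s/3 ,
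\end{equation}
so that $\gamma>0$ means negative birefringence. The two conditions that will matter are
\begin{equation}
\gamma>0\qquad\mbox{and}\qquad a>\frac{b^2}{3c}. \label{cond}
\end{equation}
The second is equivalent to $cs>b$. In terms of the transition temperature $T_c$ it reads $T<T_c-10(T_c-T_*)$.

When (\ref{cond}) holds we use the symmetric strings with biaxial cores \cite{schopohl}. Take a fixed orthonormal frame ${\bf a}_1,{\bf a}_2,\bO$ and a nonzero integral or half integral strength $S$. Put $\bn={\bf a}_1\cos S\theta+{\bf a}_2\sin S\theta$, $\bmm=\bO\times\bn$ and
\begin{equation}
Q=s(\bn\bn-I/3)-p(r)\,\bO\bO+q(r)\,\bmm\bmm+\big(p(r)-q(r)\big)\bn\bn . \label{ansatz}
\end{equation}
Ignat, Nguyen, Slastikov and Zarnescu \cite{insz1,insz2} proved the following for $a>b^2/(3c)$. For each $S$ there is a unique string of this form with $s+p-2q>0$ and $s/3+p>0$ for $r>0$. The function $p$ decreases strictly to zero, and as $r\to\infty$
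\begin{equation}
\frac{\gamma p}{\eps_o}=\frac{\ell^2}{r^2}+O(r^{-4}),\qquad
\frac{\gamma q}{\eps_o}=\frac{\rho\,\ell^2}{r^2}+O(r^{-4}), \label{tail}
\end{equation}
where
\begin{equation}
\ell^2=\frac{4S^2\gamma L}{\eps_o b}\,\frac{cs-b}{4cs-b},\qquad \rho=\frac{2cs+b}{2(cs-b)}>1 .
\end{equation}
For $S=\pm1/2$ the second variation of the free energy is nonnegative. (Their $a^2,b^2,c^2,k$ are our $a/L,b/L,c/L,2S$, and their profiles are $u=(s+p-2q)/\sqrt2$ and $v=-\sqrt{3/2}\,(s/3+p)$.)

These authors take $\bO=\hz$. However, the free energy is unchanged by a constant rotation of the tensor $Q$ at fixed coordinates, so their results hold for every $\bO$. Let $\chi\in[0,\pi/2]$ be the angle between $\bO$ and the string. The wedge string has $\chi=0$ and the twist string has $\chi=\pi/2$. We define two angles by
\begin{equation}
\tan^2\chi_c=\inf_{r\ge0}\frac{q(r)}{p(r)},\qquad \tan^2\chi_\infty=\rho .
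\end{equation}
We will see that $\pi/4<\chi_c\le\chi_\infty<\pi/2$. Our first two results are as follows.

\medskip
(I) {\it If (\ref{cond}) fails, no string, symmetric or not, has a guided mode at any wavelength.}

\medskip
(II) {\it If (\ref{cond}) holds, the string (\ref{ansatz}) of any strength $S$ behaves in one of three ways. For $\chi\le\chi_c$ it has no guided mode. For $\chi_c<\chi<\pi/2$ it has none at long wavelengths, while the number of guided modes tends to infinity as the wavelength tends to zero. For $\chi=\pi/2$ it has infinitely many guided modes at every wavelength.}
\medskip

We can also count the modes. At fixed $\beta$, let $\kappa_1\ge\kappa_2\ge\dots$ be the values of $\kappa$ for the guided modes, with multiplicity, and let $N(\kappa)$ be the number of them exceeding $\kappa$. Call a vector {\it transverse} if its $z$ component vanishes. Consider the periodic transverse fields $\be(\theta)$ with $\bn\cdot\be=0$ for all $\theta$, and let $\nu_1\le\nu_2\le\dots$ be the eigenvalues on this space, relative to $\int|\be|^2d\theta$, of the form
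\begin{equation}
{\cal B}[\be]=\int_0^{2\pi}\left(|\partial_\theta\be|^2+\beta^2\ell^2\,\be^*\!\cdot V\be\right)d\theta,\qquad V=\rho\,\bmm\bmm-\bO\bO . \label{ang}
\end{equation}

\medskip
(III) {\it If (\ref{cond}) holds, then for the string (\ref{ansatz})}
\begin{equation}
\lim_{\kappa\to0}\frac{N(\kappa)}{\ln(1/\kappa\ell)}=\frac1\pi\sum_{\nu_j<0}\sqrt{-\nu_j}\,, \label{count}
\end{equation}
{\it and the total number of modes is finite if $\nu_1>0$. For $\chi\le\chi_\infty$ one has $\nu_1>0$ for all $\beta$. For $\chi_\infty<\chi<\pi/2$, $\nu_1$ changes from positive to negative at exactly one value of $\beta$. For $\chi=\pi/2$ the $\nu_j$ are the numbers $l^2-\beta^2\ell^2$, $l\in{\mathbb Z}$.}

\medskip
(IV) {\it If (\ref{cond}) holds, then for the twist string and each fixed $j$}
\begin{equation}
\lim_{\beta\to0}\ \beta\ell\,\ln\frac1{\kappa_j\ell}=\left(j-\tfrac12\right)\pi . \label{long}
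\end{equation}
\medskip

The mechanism is simple. In a twist string the single transverse polarization $\bO$ is normal to the director everywhere. With negative birefringence it has the highest index available in the bulk, and below the threshold temperature that index rises further toward the core. The winding of the director then costs this polarization nothing at leading order. The difficulties are that the longitudinal field couples it to the other polarization, and that the birefringence does not decay with distance. We now give the derivations.

We use the variational method for open fibers of Bamberger and Bonnet \cite{bb}; see also \cite{lee} for sufficient conditions for guiding in anisotropic and periodic structures. Put $\bD=\nabla_\beta\times\bH$ and, on the Sobolev space $H^1({\mathbb R}^2;{\mathbb C}^3)$, define
\begin{equation}
{\cal A}[\bH]=\int\left(\eps_+\bD^*\!\cdot\eps^{-1}\bD+|\nabla_\beta\cdot\bH|^2\right).
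\end{equation}
Integrals without limits are over the plane, $\nabla$ is the two dimensional gradient, and $\|\cdot\|$ is the $L^2$ norm. Since $\|\bD\|^2+\|\nabla_\beta\cdot\bH\|^2=\|\nabla\bH\|^2+\beta^2\|\bH\|^2$, the form $\cal A$ is coercive and
\begin{equation}
{\cal E}[\bH]\equiv{\cal A}[\bH]-\beta^2\|\bH\|^2=\int\left(|\nabla\bH|^2+\bD^*\!\cdot W\bD\right),\qquad W=\eps_+\eps^{-1}-I . \label{E}
\end{equation}
For fields supported outside a large disc, ${\cal A}\ge(1-o(1))\beta^2\|\bH\|^2$. By Persson's localization argument \cite{persson}, the negative spectrum of $\cal E$ is therefore discrete.

Let $\bH$ be an eigenfunction of $\cal E$ with eigenvalue $-\kappa^2<0$. Testing its equation with $\nabla_\beta\phi$ shows that $\nabla_\beta\cdot\bH$ is orthogonal to $(\Delta-\kappa^2)\phi$ for every $\phi\in H^2$, and so vanishes. Thus $\bH$ solves (\ref{max}) and is a guided mode. Conversely, every guided mode is such an eigenfunction. By the min-max principle, $N(\kappa)$ is the largest dimension of a space on which ${\cal E}+\kappa^2\|\bH\|^2$ is negative definite.

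This gives a sharp criterion. Let $\eps_t$ be the supremum of $\be\cdot\eps\be$ over all points and all real transverse unit vectors $\be$. We claim that there are no guided modes if $\eps_t\le\eps_+$, and that their number tends to infinity with $\beta$ if $\eps_t>\eps_+$.

For the first part, write $\bD_\perp$ for the transverse part of $\bD$. The Schwarz inequality gives
$|\bD_\perp|^4=|\bD_\perp^*\cdot\bD|^2\le\eps_t|\bD_\perp|^2\,\bD^*\!\cdot\eps^{-1}\bD$. Also $\bD_\perp=\hz\times(i\beta\bH_\perp-\nabla H_z)$. For a solution of (\ref{max}), integration by parts with $\dv\bH_\perp=-i\beta H_z$ gives
$\|\bD_\perp\|^2=\beta^2\|\bH_\perp\|^2+2\beta^2\|H_z\|^2+\|\nabla H_z\|^2$. Hence
\begin{equation}
k^2\|\bH\|^2=\int\bD^*\!\cdot\eps^{-1}\bD\ \ge\ \frac{\beta^2}{\eps_t}\,\|\bH\|^2 , \label{bound}
\end{equation}
which contradicts (\ref{guide}) if $\eps_t\le\eps_+$.

For the second part, choose a point where the transverse $2\times2$ block of $\eps$ has an eigenvalue $\eps_1>\eps_+$, with unit eigenvector $\be$. At that point $\eps\be=\eps_1(\be+\sigma\hz)$ for some real $\sigma$. Take $\bH=\phi\,\exp(-i\beta\sigma\,\be\cdot{\bf x})\,\hz\times\be$, with $\phi$ in a fixed finite dimensional space of smooth functions supported near the point. Up to terms of order $|\nabla\phi|$, we have $\nabla_\beta\cdot\bH=0$, and $\bD$ is a phase times $\beta\phi(\be+\sigma\hz)$. So ${\cal A}/(\beta^2\|\bH\|^2)$ is as close as we like to $\eps_+/\eps_1<1$ when the support is small and $\beta$ is large. The dimension of the space was arbitrary, which proves the claim.

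We now prove (I) by the maximum principle. The first of the two bounds below is due to Majumdar \cite{majumdar}, and bounds of the second type are known for the time dependent equations \cite{eig}. Suppose that $|Q|>\sqrt{2/3}\,s$ somewhere. Then $|Q|$ attains a maximum $\sqrt{2/3}\,s'$ with $s'>s$, and there $Q\cdot\Delta Q\le0$. But ${\rm tr}\,Q^3\le|Q|^3/\sqrt6$, so (\ref{ldg}) gives $L\,Q\cdot\Delta Q\ge|Q|^2(2cs'^2-bs'-3a)/3>0$. Therefore every string obeys
\begin{equation}
|Q|^2\le 2s^2/3 , \label{norm}
\end{equation}
and all eigenvalues of $Q$ lie in $[-2s/3,2s/3]$. For $\gamma\le0$ this gives $\eps\le\eps_eI$, and (\ref{bound}) excludes guided modes.

Now let $\gamma>0$ and $a\le b^2/(3c)$. Suppose that the lowest eigenvalue of $Q$ falls below $-s/3$ somewhere. It then attains a minimum $-\mu$, with $\mu>s/3$ and unit eigenvector $\bf w$. Keeping $\bf w$ fixed, the function ${\bf w}\cdot Q{\bf w}$ has a minimum at the same point. By (\ref{ldg}),
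\begin{equation}
0\le G\equiv a\mu-b\mu^2+|Q|^2(b/3-c\mu).
\end{equation}
If $\mu\le b/(3c)$, then (\ref{norm}) and $2cs^2-bs=3a$ give $G\le-b(\mu-s/3)(\mu+2s/3)<0$. If $\mu>b/(3c)$, we use $|Q|^2\ge3\mu^2/2$, which holds because $Q$ is traceless. This gives $G\le\mu(a-b\mu/2-3c\mu^2/2)<\mu(a-b^2/(3c))\le0$. Both cases are impossible. Hence $\eps\le\eps_oI$, and (I) follows from (\ref{bound}).

From here on we assume (\ref{cond}), so that $\eps_+=\eps_o$, and consider the strings (\ref{ansatz}). For them (\ref{norm}) reads $2s(q-p)\ge p^2+q^2+(p-q)^2$. Thus $q>p>0$ everywhere. Since $q/p\to\rho>1$, we get $\pi/4<\chi_c\le\chi_\infty$. The eigenvalues of $\eps$ along $\bO,\bmm,\bn$ satisfy
\begin{equation}
\eps_\Omega=\eps_o+\gamma p\ >\ \eps_o\ >\ \eps_m=\eps_o-\gamma q\ \ge\ \eps_n .
\end{equation}
A transverse unit vector has $(\be\cdot\bO)^2\le\sin^2\chi$, so that
\begin{equation}
\be\cdot\eps\be\le\eps_o+\gamma\,(p\sin^2\chi-q\cos^2\chi).
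\end{equation}
Equality holds when $\be$ lies in a plane containing $\bO$ and $\hz$, at an angle $\theta$ for which $\bn$ is normal to that plane. Such an angle exists because $|S|\ge1/2$. Hence $\eps_t>\eps_o$ exactly when $\chi>\chi_c$. This proves the statements of (II) on $\chi\le\chi_c$ and on large $\beta$.

The remaining statements require two sided estimates on $\cal E$. We choose the unit of length so that $\ell=1$. From (\ref{norm}) we have $p\le s/3$, and $\gamma s=\eps_o-\eps_e<\eps_o$. So $\eps<\frac43\eps_oI$ and $W\ge-I/4$. The tensor $W$ is diagonal in the frame $\bO,\bmm,\bn$, and by (\ref{tail})
\begin{equation}
W=W_n(r)\,\bn\bn+\frac{V}{r^2}+O(r^{-4}),\qquad W_n(r)\to W_\infty=\frac{\eps_o}{\eps_e}-1>0 . \label{W}
\end{equation}

We first bound $\cal E$ from below. Write $\be=\hz\times\bH$ and $\bD=i\beta\be+\bD_0$, where $|\bD_0|^2\le2|\nabla\bH|^2$. Fix a small $\delta>0$ and put $V_\delta=V+\delta^{-1}\bn\bn-\delta I$. By (\ref{W}), $W\ge(V_\delta+\delta I/2)/r^2$ for large $r$. Expanding the square and estimating the cross term gives there
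\[
\bD^*\!\cdot W\bD\ge r^{-2}\left(\beta^2\be^*\!\cdot V_\delta\be-C_\delta|\nabla\bH|^2\right).
\]
Choose $R$ so that this holds for $r>R$ and $C_\delta/R^2\le\delta$. The radius $R$ does not depend on $\beta$. For $r<R$ we use $W\ge-I/4$ and $|\bD|^2\le\frac32|\bD_0|^2+3\beta^2|\be|^2$. Dropping the positive contribution of $\nabla H_z$, we obtain ${\cal E}[\bH]\ge{\cal F}[\be]$, where
\begin{equation}
{\cal F}[\be]=\int_{r<R}\left(\tfrac14|\nabla\be|^2-\beta^2|\be|^2\right)+\int_{r>R}\left((1-\delta)|\nabla\be|^2+\frac{\beta^2}{r^2}\,\be^*\!\cdot V_\delta\be\right). \label{F}
\end{equation}
Since $|\be|\le|\bH|$, the number $N(\kappa)$ is at most the number of negative directions of ${\cal F}+\kappa^2\|\be\|^2$.

We will also need the fact that for every $c_0>0$ there is a $C$ with
\begin{equation}
\int_{r<R}|\be|^2\le c_0\int_{r>R}\frac{|\be|^2}{r^2}+C\|\nabla\be\|^2 . \label{poin}
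\end{equation}
To see this, choose $R_1$ with $c_0\ln(R_1/R)=2R^2$. On the disc $r<R_1$ write $\be=\be_0+\be_1$, where $\be_0$ is the mean. The left side is at most $2\pi R^2|\be_0|^2+2\int_{r<R_1}|\be_1|^2$. The first term on the right is at least $2\pi R^2|\be_0|^2-c_0R^{-2}\int_{r<R_1}|\be_1|^2$. The Poincar\'e inequality for $\be_1$ then gives (\ref{poin}).

The cutoff for $\chi<\pi/2$ now follows. The angular mean of $\bn\bn$ is $(I-\bO\bO)/2$. For constant transverse $\be$, the mean of $\be^*\!\cdot V_\delta\be$ is therefore at least $(\cos^2\chi/(2\delta)-1-\delta)|\be|^2$. Fix $\delta$ so that this coefficient exceeds 2. Splitting a general $\be$ on each circle into its mean and a remainder gives
\[
\int_0^{2\pi}\be^*\!\cdot V_\delta\be\,d\theta\ge\int_0^{2\pi}\left(|\be|^2-C|\partial_\theta\be|^2\right)d\theta .
\]
Together with (\ref{poin}) for $c_0=1$, this yields ${\cal F}\ge(\frac14-C'\beta^2)\|\nabla\be\|^2$. So there is no guided mode for small $\beta$.

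Next we prove (\ref{count}), which extends to the present problem the law of Kirsch and Simon for scalar inverse square potentials \cite{ks}. Let $\nu_j^\delta$ be the eigenvalues of
\[
\int_0^{2\pi}\left((1-\delta)|\partial_\theta\be|^2+\beta^2\be^*\!\cdot V_\delta\be\right)d\theta
\]
on all periodic transverse fields, with no constraint. They increase as $\delta$ decreases, and $\nu_j^\delta\le\nu_j$ by the min-max principle. As $\delta\to0$, the first $j$ normalized eigenfunctions stay bounded in $H^1$ and satisfy $\int|\bn\cdot\be|^2d\theta=O(\delta)$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to an orthonormal family obeying $\bn\cdot\be=0$. By lower semicontinuity, $\cal B$ is at most $\lim\nu_j^\delta$ on the unit vectors in their span. Hence $\nu_j^\delta\to\nu_j$. The number of negative $\nu^\delta_j$ stays bounded as $\delta\to0$.

Now cut the plane at $r=R$ and $r=2\beta/\kappa$, with free boundary conditions, which can only increase the number of negative directions of ${\cal F}+\kappa^2\|\be\|^2$. The disc contributes a number bounded independently of $\kappa$. The outer region contributes none, since $V_\delta\ge-2I$. In the annulus we drop the $\kappa^2$ term and use the variable $t=\ln r$, which ranges over an interval of length $\Lambda=\ln(2\beta/(\kappa R))$. The variables separate, and the eigenvalues are $(1-\delta)(\pi l/\Lambda)^2+\nu_j^\delta$ with $l=0,1,2,\dots$. Thus
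\begin{equation}
N(\kappa)\le\frac{\ln(1/\kappa)}{\pi\sqrt{1-\delta}}\sum_{\nu_j^\delta<0}\sqrt{-\nu_j^\delta}+O(1).
\end{equation}
Letting $\kappa\to0$ and then $\delta\to0$ gives the upper bound in (\ref{count}). If $\nu_1>0$, then $\nu_1^\delta>0$ for small $\delta$, and $N(\kappa)$ is bounded.

Before proving the lower bound we identify the $\nu_j$. For the twist string take $\bO=\hat{\bf x}$. Then $\bn$ lies in the $y$-$z$ plane and $n_y$ vanishes at only finitely many angles. The constraint forces $\be=h(\theta)\hat{\bf x}$, so the eigenvalues are $l^2-\beta^2$. For $\chi<\pi/2$ the director is never parallel to $\hz$, and $\be=h(\theta)\,\hz\times\bn/|\hz\times\bn|$. Here $h$ is periodic for integral $S$ and antiperiodic for half integral $S$, and (\ref{ang}) is a regular Sturm--Liouville form. In both cases the eigenfunctions are smooth.

For $\chi<\pi/2$ no constant nonzero $\be$ obeys the constraint, so $\nu_1>0$ at $\beta=0$. The minimum of $\be^*\!\cdot V\be$ over $\theta$ and over admissible unit vectors is $\rho\cos^2\chi-\sin^2\chi$. For $\chi\le\chi_\infty$ this is nonnegative, and $\nu_1>0$ for all $\beta$. For $\chi_\infty<\chi<\pi/2$ it is negative, so $\nu_1<0$ for large $\beta$. Being an infimum of linear functions of $\beta^2$, $\nu_1$ is concave in $\beta^2$ and changes sign exactly once.

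For the lower bound we need trial fields that avoid the large term $W_n|\bn\cdot\bD|^2$. For a transverse field $\bH=-\hz\times\be$ one has $\bD=i\beta\be-\hz\,\dv\be$. Given a smooth transverse $\be^0$ with $\bn\cdot\be^0=0$, we take
\begin{equation}
\be=\be^0+\be^1,\qquad \be^1=\zeta(\theta)\,\frac{n_z\bn_\perp}{i\beta|\bn_\perp|^2}\,\dv\be^0 . \label{trial}
\end{equation}
This expression is even in $\bn$, so it is single valued for half integral $S$ as well. For $\chi<\pi/2$ we set $\zeta=1$. For the twist string $\zeta$ is smooth, lies between 0 and 1, vanishes near the zeros of $\bn_\perp$, and equals 1 outside a set of small measure $\omega$. With this choice
\begin{equation}
\bn\cdot\bD=(\zeta-1)\,n_z\,\dv\be^0-n_z\,\dv\be^1 . \label{nD}
\end{equation}

Fix a length $\Lambda$. The form $\int_0^\Lambda\left(\int|\partial_t\bff|^2d\theta+{\cal B}[\bff]\right)dt$ is negative definite on the span of the products of $\sin(\pi lt/\Lambda)$ with the $j$th eigenfunction of $\cal B$, where $l\ge1$ and $(\pi l/\Lambda)^2<-\nu_j$. Approximate the sines by smooth functions supported inside $(0,\Lambda)$. We obtain a space $X$ of fields $\bff(t,\theta)$ on which the form is still negative definite, with
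\[
\dim X\ge\sum_{\nu_j<0}\left(\frac\Lambda\pi\sqrt{-\nu_j}-1\right).
\]
Put $\be^0=\bff(\ln(r/r_0),\theta)$, with $\bff$ of unit norm in $X$. Then $\nabla\be^0$ and $\be^1$ are $O(1/r_0)$, and $\nabla\be^1$ is $O(1/r_0^2)$. Equations (\ref{E}), (\ref{W}) and (\ref{nD}) give
\begin{equation}
{\cal E}[\bH]=\int_0^\Lambda\!\left(\int|\partial_t\bff|^2d\theta+{\cal B}[\bff]\right)dt+W_\infty\int(1-\zeta)^2n_z^2\,|\dv\be^0|^2+O(1/r_0).
\end{equation}
The middle term is independent of $r_0$ and is at most $C\omega$, with $C$ depending only on $X$ and $W_\infty$. Choose first $\omega$ small and then $r_0$ large. Then ${\cal E}\le-c_0<0$ and $\|\bH\|^2\le Cr_0^2$, uniformly on the unit sphere of $X$.

The values $r_0=\exp(j\Lambda)$, for integral $j$, give fields with disjoint supports. On these fields ${\cal E}+\kappa^2\|\bH\|^2$ is negative for all large $j$ with $C\kappa^2\exp(2j\Lambda)<c_0$. Hence $N(\kappa)\ge(\dim X/\Lambda)\ln(1/\kappa)-O(1)$. Letting $\kappa\to0$ and then $\Lambda\to\infty$ completes the proof of (III).

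In particular, the twist string has $\nu_1=-\beta^2<0$, and so has infinitely many guided modes for every $\beta$. To finish (II) we pass from fixed $\beta$ to fixed frequency. Let $K_j(\beta)^2$ be the $j$th min-max value of $\cal A$. It is continuous in $\beta$, because $\sqrt{{\cal A}[\bH]}$ is uniformly Lipschitz in $\beta$ on unit vectors. It is at least $3\beta^2/4$, because $W\ge-I/4$. For the twist string $K_j(\beta)<\beta$ for all $\beta$, so each $K_j$ takes every positive value. Given $k$, there is therefore for each $j$ a $\beta_j$ with $K_j(\beta_j)=k\sqrt{\eps_o}$. Infinitely many of the $\beta_j$ are distinct, since each eigenvalue has finite multiplicity. For $\chi_c<\chi<\pi/2$ the same argument turns our statements about small and large $\beta$ into statements about long and short wavelengths. This proves (II).

It remains to prove (IV). Fix $\tau>0$, not an odd multiple of $\pi/2$, and put $\Lambda=\tau/\beta$ and $\kappa=\exp(-\Lambda)$. Let $J$ be the number of $j\ge1$ with $(j-\frac12)\pi<\tau$. It is enough to show that $N(\kappa)=J$ for small $\beta$.

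For the upper bound, note that on the twist string
\[
\be^*\!\cdot V_\delta\be=-(1+\delta)|e_x|^2+(\rho\,m_y^2+\delta^{-1}n_y^2-\delta)|e_y|^2,\qquad m_y^2+n_y^2=1 .
\]
For small $\delta$ the coefficient of $|e_y|^2$ exceeds $1/2$. By (\ref{poin}), $e_y$ then contributes nonnegatively to $\cal F$ for small $\beta$. So does the part of $e_x$ with zero angular mean, which obeys $\int|e_x|^2/r^2\le\|\nabla e_x\|^2$. Only the radial part $h$ of $e_x$ is left.

For small $\beta$, the disc $r<R$ contributes at least $-C\beta^2|h|^2_{r=R}$, by the Poincar\'e inequality with a boundary term. In the region $r>1/\kappa$ we have $\kappa^2-(1+\delta)\beta^2/r^2\ge\kappa^2/2$. By the trace inequality and scaling, this region contributes at least $c_0|h|^2_{r=1/\kappa}$ to ${\cal F}+\kappa^2\|\be\|^2$. Here $C$ and $c_0>0$ do not depend on $\beta$. Put $\Lambda'=\Lambda-\ln R$ and $\xi=\ln(r/R)/\Lambda'$. After multiplication by $\Lambda'/2\pi$, and with new constants, the form is at least
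\[
\int_0^1\left((1-\delta)|\partial_\xi h|^2-(1+\delta)(\beta\Lambda')^2|h|^2\right)d\xi-C\beta^2\Lambda'|h(0)|^2+c_0\Lambda'|h(1)|^2 .
\]
As $\beta\to0$ we have $\beta\Lambda'\to\tau$, $\beta^2\Lambda'\to0$ and $\Lambda'\to\infty$. The eigenvalues of this form tend to those with a free end at 0 and a fixed end at 1, namely $(1-\delta)(j-\frac12)^2\pi^2-(1+\delta)\tau^2$. For small $\delta$ exactly $J$ of these are negative and none is zero. Thus $N(\kappa)\le J$.

For the lower bound, take a $J$ dimensional space of smooth functions $h(\xi)$ on which $\int_0^1(|h'|^2-\tau^2|h|^2)d\xi$ is negative definite, each constant for $\xi\le\xi_0$ and zero for $\xi\ge1-\xi_0$. Such a space exists for small $\xi_0>0$, by approximation of the functions $\cos((j-\frac12)\pi\xi)$ in $H^1$. Use (\ref{trial}) with $\be^0=h(\ln r/\Lambda)\,\hat{\bf x}$. The fields $\dv\be^0$ and $\be^1$ are supported in $r\ge\exp(\xi_0\Lambda)$. For $h$ of unit norm, it follows that $\int|\nabla\be^1|^2$ and $\int W_m|\bmm\cdot\bD|^2$ are exponentially small in $\Lambda$, where $W_m=\bmm\cdot W\bmm$. So is $\kappa^2\|\bH\|^2$, because $\bH$ is bounded and vanishes for $r>\exp((1-\xi_0)\Lambda)$. Moreover $\bO\cdot\bD=i\beta h$ exactly. From (\ref{W}) and (\ref{nD}) we obtain
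\[
\frac{\Lambda}{2\pi}\left({\cal E}[\bH]+\kappa^2\|\bH\|^2\right)=\int_0^1\left(|h'|^2-\tau^2|h|^2\right)d\xi+O(\omega)+o(1),
\]
where the constant in $O(\omega)$ does not depend on $\zeta$ or $\beta$. This is negative if we choose first $\omega$ and then $\beta$ small. Thus $N(\kappa)\ge J$, and (IV) is proved.

We now turn to the prospects for making such a fiber. For the fundamental mode, (\ref{long}) says that $\ln(1/\kappa_1\ell)\sim\lambda/(4\sqrt{\eps_o}\,\ell)$ at long vacuum wavelengths $\lambda$. For a conventional thin fiber the corresponding logarithm grows as $\lambda^2$ \cite{sumetsky}. The stronger binding of the string comes from the $1/r^2$ tail of its core. Even so, a mode is useful only if $1/\kappa$ is smaller than the sample. For cores of a few nanometers this will fail at optical wavelengths, so materials with wide cores are needed.

Chromonic nematics are natural candidates, since they have negative birefringence \cite{nastishin} and cores wide enough to be resolved optically \cite{zhou}. A small twist elastic constant also favors twist strings over wedge strings \cite{anisimov}. We have not shown that any particular material satisfies (\ref{cond}), however. Our results assume equal elastic constants and neglect absorption and scattering by thermal fluctuations.

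The modes do tolerate imperfections. Let $\eps'$ be any other $z$-independent permittivity which tends to the same bulk phase, with an arbitrary director, and suppose that $\eps'\ge(1-\sigma)\eps$ everywhere for some $0<\sigma<1$. Then ${\cal A}'\le{\cal A}/(1-\sigma)$. By the min-max principle, the $j$th mode at a given $\beta$ remains guided whenever $\sigma<\kappa_j^2/\beta^2$. No symmetry of the perturbation is required.

To summarize, within the Landau--de Gennes theory considered here, a nematic has strings that guide light by total internal reflection precisely when (\ref{cond}) holds. In that case the stable string of strength $1/2$, in its twist form, is a lossless fiber at every wavelength. The twist form is the only one among the symmetric strings that has no cutoff.

\end{document}
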